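\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\Sieg}{\mathfrak{S}}
\newcommand*\pair[2]{\langle #1,#2\rangle}
\newcommand*\define[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
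\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Quasidiagonals and the Torelli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The group $\GL^+(2,\R)$ acts on each stratum of translation surfaces. Its orbit closures are linear in period coordinates by theorems of Eskin, Mirzakhani, and Mohammadi \cite{EM,EMM}, and they are algebraic by a theorem of Filip \cite{FilipSplit}. Surfaces in an orbit closure can degenerate to disconnected surfaces \cite{MWBoundary,CW}, which leads one to study the diagonal action on a product of strata.

In this paper, a \define{stratum} is a connected component of a stratum of Abelian differentials of genus at least $2$, with unlabeled zeros and no marked points. A \define{hyperelliptic locus} is an irreducible component of the set of $(X,\omega)$ in a stratum for which $X$ is hyperelliptic.

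\begin{defn}
An \define{invariant subvariety} of a product of strata is a closed, irreducible, $\GL^+(2,\R)$-invariant algebraic subvariety that is locally a finite union of linear subspaces defined over $\R$ in period coordinates. An invariant subvariety $\Delta\subset\cM_1\times\cM_2$ is a \define{quasidiagonal} if it is not a product and both projections $\Delta\to\cM_i$ are dominant. It has \define{equal area} if $M_1$ and $M_2$ have the same area for all $(M_1,M_2)\in\Delta$.
\end{defn}

\begin{ex}
The basic equal area quasidiagonals in $\cM\times\cM$ are the \define{diagonal} $\cD=\{(M,M)\}$ and the \define{antidiagonal} $\overline{\cD}=\{(M,-M)\}$, where $-(X,\omega)=(X,-\omega)$.
\end{ex}

We give a short proof of the following theorem of Zhang \cite{Zhang}, which is the case of Abelian differentials in a conjecture of Apisa and Wright \cite[Conjecture 8.35]{AW}.

\begin{thm}[Zhang]\label{main}
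Let each of $\cM_1,\cM_2$ be a stratum or a hyperelliptic locus, and let $\Delta\subset\cM_1\times\cM_2$ be an equal area quasidiagonal. Then $\cM_1=\cM_2$, and $\Delta$ is the diagonal or the antidiagonal.
\end{thm}

\begin{rmk}
The ratio of the two areas is constant on any quasidiagonal \cite[Corollary 7.4]{CW}, so the theorem classifies all quasidiagonals in $\cM_1\times\cM_2$ up to rescaling one factor.
\end{rmk}

The only earlier proof that we know is Zhang's, which is an induction on rank and rel. It uses a multi-component Cylinder Deformation Theorem (and, for that, nondivergence of the horocycle flow), the WYSIWYG boundary, the classifications of full rank invariant subvarieties and of their point markings, the diamonds of Apisa and Wright, and a computation in $\cH(2)$. Our proof has no induction and uses none of these. Equality of areas gives a matrix $A\in\Sp(2g,\R)$ that carries the periods of $M_1$ to those of $M_2$. If $A$ is integral, the Torelli theorem finishes the proof, and the sign in that theorem accounts for the antidiagonal. If $A$ is not integral, an argument with Dehn twists shows that two monodromy groups generate a dense subgroup of $\Sp(2g,\R)$, and this is too much symmetry. Apart from textbook material, we quote four results: the Torelli theorem, the theorem of the fixed part, generic local triviality of algebraic maps, and the existence of one-cylinder surfaces.

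Several of the ideas come from earlier work. Chen and Wright \cite[Theorem 1.3]{CW} proved that on a quasidiagonal the absolute periods of the two surfaces determine each other and that natural factors of their Jacobians are isogenous. Proposition \ref{matrix} is a version of this with a direct proof. Filip \cite{FilipRigid} developed the theorem of the fixed part as a tool for orbit closures, and Baron \cite{Baron} extended his results to products of strata; we need only the classical theorem. Donagi and Livn\'e \cite[Section 7]{DL} excluded certain isogenies between generic Jacobians by observing that they would make the Torelli locus invariant under a larger subgroup of $\Sp(2g,\R)$. That is the model for Case 1 in Section \ref{sec:proof}, and related theorems on isogenies of Jacobians appear in \cite{BP,NP}. The manipulations of transvections in Section \ref{sec:monodromy} are of the kind used for vanishing lattices \cite{Janssen}, and the use of a cylinder to force the Hodge norm to vary is familiar from work of Forni \cite{Forni}.

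\vspace{3mm}
\textbf{Organization:} Section \ref{sec:background} sets up the period map and constructs the matrix $A$. Section \ref{sec:monodromy} proves the density statement for monodromy groups. Section \ref{sec:proof} deduces Theorem \ref{main}.

\section{Background}\label{sec:background}

We fix notation, state the results on periods that we quote, and apply them to quasidiagonals. The standard symplectic form on $V=\R^{2g}$ is written $\pair{\cdot}{\cdot}$.

\subsection{Marked Surfaces}

A \define{marking} of a Riemann surface $X$ is a symplectic isomorphism $\phi:H^1(X;\Z)\to\Z^{2g}$. We use it to identify $H^1(X;\R)$ with $V$. On marked translation surfaces $M=(X,\omega,\phi)$, the group $\Sp(2g,\Z)$ acts by changing the marking, and this commutes with the action of $\GL^+(2,\R)$. The marked surfaces over a stratum form a complex manifold. The level $3$ congruence subgroup acts on it freely and properly discontinuously, and the quotient is a smooth quasi-projective variety carrying a family of curves.

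\begin{defn}
Let $\cM$ be a stratum or a hyperelliptic locus. A \define{lift} of $\cM$ is a connected component $\tM$ of the space of marked surfaces over $\cM$. The \define{monodromy group} of $\tM$ is its stabilizer in $\Sp(2g,\Z)$.
\end{defn}

A lift is a $\GL^+(2,\R)$-invariant complex manifold that surjects onto $\cM$, and the map $M\mapsto[\omega]\in\C^{2g}$ is open on it. Indeed, in the period coordinates $H^1(X,\Sigma;\C)$, where $\Sigma$ is the set of zeros, a lift is either the whole space or the $(-1)$-eigenspace of the hyperelliptic involution, and both surject onto $H^1(X;\C)$.

Let $J_M:V\to V$ be the Hodge star operator of $X$. It is a point of the Siegel space
\[
\Sieg=\{J\in\Sp(2g,\R): J^2=-\Id \text{ and } \pair{x}{Jx}>0 \text{ for all } x\neq0\},
\]
on which $\Sp(2g,\R)$ acts transitively by conjugation. The Hodge norm $\|x\|_M=\pair{x}{J_Mx}^{1/2}$ is the least $L^2$ norm of a closed $1$-form in the class $x$. Define the \define{period map}
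\[
\Phi(M)=(J_M,[\omega])\in E:=\Sieg\times\C^{2g}.
\]
The group $\Sp(2g,\R)$ acts on both factors of $E$, and $\Phi$ is continuous and $\Sp(2g,\Z)$-equivariant.

\begin{lemma}\label{hyperelliptic}
Let $\tM$ be a lift of a stratum or of a hyperelliptic locus. Then $\{J_M:M\in\tM\}$ is invariant under the monodromy group of a lift of some stratum.
\end{lemma}

\begin{proof}
This is clear for a stratum, so let $\tM$ be a lift of a hyperelliptic locus. On a hyperelliptic curve, the divisors of holomorphic $1$-forms are exactly the pullbacks of effective divisors of degree $g-1$ on the sphere. An isotopy of the sphere that moves the branch points carries such a divisor along, preserving its multiplicities and its coincidences with branch points. Hence the marked curves underlying $\tM$ fill a whole path component of the space of marked hyperelliptic curves.

Choose a curve in this component, together with a form whose only zero is a Weierstrass point. This marked surface lies in a lift $\tH$ of $\cH^{\mathrm{hyp}}(2g-2)$, which is both a stratum and a hyperelliptic locus \cite{KZ}. By the previous paragraph, $\tM$ and $\tH$ have the same underlying marked curves. So our set equals $\{J_M:M\in\tH\}$, which is invariant under the monodromy group of $\tH$.
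\end{proof}

\subsection{The Torelli Theorem}

Write $M^*=(X,-\omega,-\phi)$. Then $\Phi(M^*)=\Phi(M)$, and $a(M^*)=(aM)^*$ for $a\in\SL(2,\R)$.

\begin{thm}[Torelli]\label{torelli}
\leavevmode
\begin{enumerate}
\item If two marked curves $(X,\phi)$ and $(X',\phi')$ give the same point of $\Sieg$, then $(X',\phi')$ is isomorphic to $(X,\phi)$ or $(X,-\phi)$. In particular, if $\Phi(M')=\Phi(M)$, then $M'=M$ or $M'=M^*$.
\item The map from the moduli space of genus $g$ curves to $\Sp(2g,\Z)\backslash\Sieg$ is a homeomorphism onto its image.
\end{enumerate}
\end{thm}

See \cite[Theorem 12.1]{Milne} for the first part. The second holds because the map of coarse moduli spaces is a locally closed embedding \cite{OS}.

\begin{cor}\label{continuity}
Let $M_n$ and $M$ be marked surfaces over one stratum, and let $a\in\SL(2,\R)$. If $\Phi(M_n)\to\Phi(M)$, then $\Phi(aM_n)\to\Phi(aM)$.
\end{cor}

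\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. By Theorem \ref{torelli}(2), there are $h_n\in\Sp(2g,\Z)$ such that the marked curves underlying $h_nM_n$ converge to the one underlying $M$. Both $J_{M_n}$ and $h_nJ_{M_n}h_n^{-1}$ converge, so by proper discontinuity we may pass to a subsequence on which $h_n$ is constant. Now the marked curves underlying $M_n$ converge, and so do the classes $[\omega_n]$. Thus $M_n$ converges to some $M'$ with $\Phi(M')=\Phi(M)$. By Theorem \ref{torelli}(1), $M'$ is $M$ or $M^*$, and in both cases $\Phi(aM_n)\to\Phi(aM')=\Phi(aM)$.
\end{proof}

\subsection{Periods on a Quasidiagonal}

The next two results are \cite[Corollaire 4.1.2]{Deligne} (see also \cite[Theorem 7.22]{Schmid}) and \cite[Corollaire 5.1]{Verdier}.

\begin{thm}[Theorem of the fixed part]\label{fixed}
Let $X_1,X_2\to B$ be smooth projective families of curves over a smooth connected quasi-projective variety. The Hodge components of a global flat section of $\Hom(H^1(X_1;\C),H^1(X_2;\C))$ are flat.
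\end{thm}

\begin{thm}[Generic local triviality]\label{fibration}
A dominant morphism of irreducible complex varieties is a topological fiber bundle over a nonempty Zariski open subset of the target.
\end{thm}

\begin{prop}\label{matrix}
Let $\Delta\subset\cM_1\times\cM_2$ be as in Theorem \ref{main}. Then $\cM_1$ and $\cM_2$ have the same genus $g$. There are lifts $\tM_1,\tM_2$, an $\SL(2,\R)$-invariant set $\tD\subset\tM_1\times\tM_2$, and a matrix $A\in\Sp(2g,\R)$ such that
\begin{enumerate}
\item forgetting the markings maps $\tD$ onto a dense subset of $\Delta$;
\item the projection of $\tD$ to each $\tM_i$ is dense;
\item $\Phi(M_2)=A\,\Phi(M_1)$ for all $(M_1,M_2)\in\tD$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cM_i[3]$ be the quotient of the space of marked surfaces over $\cM_i$ by the level $3$ subgroup. Let $B$ be a connected component of the smooth locus of the preimage of $\Delta$ in $\cM_1[3]\times\cM_2[3]$. Let $\tD$ be a connected component of the space of pairs of marked surfaces over $B$. It is a covering space of $B$, it lies in a product of lifts $\tM_1\times\tM_2$, and it is invariant under the connected group $\SL(2,\R)$. The irreducible variety $\Delta$ is the quotient of its preimage by a finite group, so $B$ has dense image in $\Delta$. This gives (1).

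It follows that $B$ dominates a component of $\cM_i[3]$. By Theorem \ref{fibration}, it is a fiber bundle over a nonempty Zariski open subset of that component. The preimage $U$ of this subset in $\tM_i$ is the complement of a proper analytic subset of a connected complex manifold, so it is dense and path connected. The projection of $\tD$ meets $U$, and paths in $U$ lift to $\tD$. Thus the projection contains $U$, which gives (2).

Let $g_i$ be the genus of $\cM_i$. Since $\Delta$ is linear, near each point of $\tD$ the pair $([\omega_1],[\omega_2])$ fills an open subset of $L\otimes\C$ for a real subspace $L\subset\R^{2g_1}\oplus\R^{2g_2}$. This subspace is locally constant, hence constant. By (2), and because $M_i\mapsto[\omega_i]$ is open on $\tM_i$, the subspace $L$ surjects onto both summands. The area of $M_i$ is $\pair{\re[\omega_i]}{\im[\omega_i]}$, so
\[
\pair{x_1}{y_1}=\pair{x_2}{y_2}
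\]
for all $(x_1,x_2),(y_1,y_2)$ in an open subset of $L\times L$, and therefore on all of $L\times L$. If $x_1=0$, then $x_2$ pairs trivially with all of $\R^{2g_2}$, so $x_2=0$. The same holds with the indices exchanged. Thus $g_1=g_2=g$, and $L$ is the graph of a matrix $A\in\Sp(2g,\R)$, with $A[\omega_1]=[\omega_2]$ on $\tD$.

The graph of $A$ is the image of the tangent space of $B$ in absolute cohomology, so $A$ descends to a flat section of $\Hom(H^1(X_1;\C),H^1(X_2;\C))$ over $B$. Let $A'$ be its Hodge component that maps $H^{1,0}(X_1)$ to $H^{0,1}(X_2)$. By Theorem \ref{fixed}, $A'$ is a constant matrix on $\tD$. At each point of $\tD$, the vector $A'[\omega_1]$ is the $(0,1)$-part of $[\omega_2]$, which is zero. The classes $[\omega_1]$ span $\C^{2g}$, so $A'=0$. Hence the real matrix $A$ maps $H^{1,0}(X_1)$ onto $H^{1,0}(X_2)$. This says that $J_{M_2}=AJ_{M_1}A^{-1}$, which gives (3).
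\end{proof}

\section{Monodromy}\label{sec:monodromy}

For $u\in V$, let $T_u$ be the transvection $x\mapsto x+\pair{x}{u}u$. Note that $hT_uh^{-1}=T_{hu}$ for $h\in\Sp(2g,\R)$. A lattice $\Lambda\subset V$ is \define{unimodular} if it equals its dual lattice with respect to $\pair{\cdot}{\cdot}$.

\begin{defn}
Let $\Gamma\subset\Sp(2g,\R)$ be a subgroup preserving a unimodular lattice $\Lambda$. A \define{star} for $(\Gamma,\Lambda)$ is a list of generators $u_0,\dots,u_n$ of $\Lambda$ such that every $T_{u_j}$ lies in $\Gamma$ and $\pair{u_0}{u_j}=1$ for $j\ge1$.
\end{defn}

\begin{lemma}\label{star}
Let $\tH$ be a lift of a stratum, with monodromy group $\Gamma$. Some $M\in\tH$ has cylinders whose core curves are Poincar\'e dual to a star for $(\Gamma,\Z^{2g})$.
\end{lemma}

\begin{proof}
Every stratum contains a horizontally periodic surface with a single horizontal cylinder $C_0$ \cite{KZ,Zorich}. Each horizontal saddle connection $s_j$ appears once on the bottom of $C_0$ and once on the top. A family of parallel segments joining these two copies closes up to a cylinder $C_j$. Its core curve $\gamma_j$ crosses the core curve $\gamma_0$ of $C_0$ once, crosses $s_j$ once, and misses the other $s_k$. After subtracting multiples of the $\gamma_j$ with $j\geq 1$, any cycle avoiding the zeros is homologous to a cycle in $C_0$. So $\gamma_0,\dots,\gamma_n$ generate $H_1(X;\Z)$. Let $u_j$ be the dual classes, with signs chosen so that $\pair{u_0}{u_j}=1$ for $j\geq 1$. Shearing $C_j$ through one full twist gives a path in $\tH$ from $M$ to $T_{u_j}^{\pm1}M$, so $T_{u_j}\in\Gamma$.
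\end{proof}

The next lemma is a form of Shimizu's lemma \cite{Shimizu}.

\begin{lemma}\label{shimizu}
If $T_u$ and $T_v$ lie in a discrete subgroup of $\Sp(2g,\R)$, then $\pair{u}{v}=0$ or $|\pair{u}{v}|\ge1$.
\end{lemma}

\begin{proof}
Suppose $0<|\pair{u}{v}|<1$. Set $v_0=v$ and $v_{k+1}=T_{v_k}u=u+c_kv_k$, where $c_k=\pair{u}{v_k}$. Then $c_{k+1}=c_k^2$, so the $c_k$ are nonzero and tend to $0$. It follows that the $v_k$ are bounded, and then that $v_k\to u$. The transvections $T_{v_{k+1}}=T_{v_k}T_uT_{v_k}^{-1}$ lie in the group and converge to $T_u$. None of them equals $T_u$, because none of them fixes $u$. This contradicts discreteness.
\end{proof}

\begin{prop}\label{dense}
Suppose that $(\Gamma_1,\Lambda_1)$ and $(\Gamma_2,\Lambda_2)$ both have stars. If $\Lambda_1\neq\Lambda_2$, then $\Gamma_1$ and $\Gamma_2$ generate a dense subgroup of $\Sp(2g,\R)$.
\end{prop}

\begin{proof}
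Let $G$ be the closure of the group they generate, and let $\mathfrak g$ be its Lie algebra. Let $u_0,\dots,u_n$ be a star for $(\Gamma_1,\Lambda_1)$.

We first show that $G$ is discrete or is all of $\Sp(2g,\R)$. Write $T_{u_j}=\exp N_j$ with $N_j=T_{u_j}-\Id$. The operator $\Ad(T_{u_j}^k)=\exp(k\ad N_j)$ is polynomial in $k$ and preserves $\mathfrak g$ for all $k\in\Z$, so $N_j$ normalizes $\mathfrak g$. Identify $\mathfrak{sp}(2g,\R)$ with $\Sym^2V$ under the Poisson bracket, so that $N_j$ is a nonzero multiple of $u_j^2$. For $j,k\ge1$,
\[
\{u_0^2,u_j^2\}=4u_0u_j,\qquad \{u_0u_j,u_k^2\}=2u_ju_k+2\pair{u_j}{u_k}u_0u_k.
\]
Thus the $N_j$ generate the simple Lie algebra $\mathfrak{sp}(2g,\R)$, and $\mathfrak g$ is an ideal in it. So $\mathfrak g$ is zero or everything.

Now assume that $G$ is discrete. We will show that $\Lambda_1=\Lambda_2$.

\begin{claim}
If $v\neq0$ and $T_v\in G$, then $v=cv'$ for some $v'\in\Lambda_1$ and some real $c$ with $|c|\ge1$.
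\end{claim}

\begin{proof}
Let $S$ be the orbit $\Gamma_1u_0$. For $j\ge1$ and $k\in\Z$, it contains $T_{u_0}^{1-k}T_{u_j}u_0=u_j+ku_0$, so it spans $V$. Let $f=\pair{\cdot}{v}$, and let $m$ be the infimum of the nonzero values of $|f|$ on $S$. Since $T_u\in G$ for all $u\in S$, Lemma \ref{shimizu} gives $m\ge1$. After replacing the star by its image under an element of $\Gamma_1$, we may assume that $c=f(u_0)$ satisfies $m\le|c|<2m$. For each $j\geq1$, choose $k\in\Z$ with $|f(u_j+ku_0)|\le|c|/2<m$. By the definition of $m$, this value is $0$, so $f(u_j)\in c\Z$. Thus $f(\Lambda_1)\subset c\Z$, and $v/c\in\Lambda_1$ by unimodularity.
\end{proof}

Let $v_0,\dots,v_l$ be a star for $(\Gamma_2,\Lambda_2)$, and write $v_j=c_jv_j'$ as in the claim. For $j\ge1$ we have $1=c_0c_j\pair{v_0'}{v_j'}$, and $\pair{v_0'}{v_j'}$ is an integer. Hence $|c_0|=|c_j|=1$. So $\Lambda_2\subset\Lambda_1$, and taking duals gives the reverse inclusion.
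\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tM_i$, $\tD$, and $A$ be given by Proposition \ref{matrix}.

\begin{claim}\label{integral}
$A\in\Sp(2g,\Z)$.
\end{claim}

\begin{proof}
Suppose not. Let $\Gamma_1,\Gamma_2$ be the monodromy groups of any two lifts of strata in genus $g$. By Lemma \ref{star}, Proposition \ref{dense} applies to $(\Gamma_1,\Z^{2g})$ and $(A^{-1}\Gamma_2A,A^{-1}\Z^{2g})$. Therefore
\begin{equation}\label{eq:dense}
\Gamma_1 \text{ and } A^{-1}\Gamma_2A \text{ generate a dense subgroup of } \Sp(2g,\R).
\end{equation}

\noindent\underline{Case 1:} One of $\cM_1,\cM_2$ is not a stratum.

By symmetry, assume that it is $\cM_1$. Then $\cM_1$ is a hyperelliptic locus and $g\ge3$. Let $Y_i\subset\Sieg$ be the closure of $\{J_M:M\in\tM_i\}$. By parts (2) and (3) of Proposition \ref{matrix}, $A$ carries $Y_1$ onto $Y_2$. By Lemma \ref{hyperelliptic}, each $Y_i$ is invariant under the monodromy group $\Gamma_i$ of a lift of some stratum. So the closed set $Y_1$ is invariant under both groups in \eqref{eq:dense}, hence under $\Sp(2g,\R)$, and $Y_1=\Sieg$. This is impossible, since hyperelliptic Jacobians lie in a subvariety of $\Sp(2g,\Z)\backslash\Sieg$ of dimension $2g-1<g(g+1)/2$.

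\vspace{2mm}
\noindent\underline{Case 2:} Both $\cM_1$ and $\cM_2$ are strata.

Let $\Gamma_i$ be the monodromy group of $\tM_i$. Fix $a\in\SL(2,\R)$, and let $R_i\subset E\times E$ be the closure of
\[
\{(\Phi(M),\Phi(aM)):M\in\tM_i\}.
\]
The diagonal action of $\Gamma_i$ preserves $R_i$. Since $\tD$ is $a$-invariant, parts (2) and (3) of Proposition \ref{matrix} give $AR_1=R_2$. By \eqref{eq:dense}, $R_1$ is invariant under $\Sp(2g,\R)$. For $M\in\tM_1$, Corollary \ref{continuity} shows that the only point of $R_1$ with first coordinate $\Phi(M)$ is $(\Phi(M),\Phi(aM))$. Consequently,
\begin{equation}\label{eq:stabilizer}
\text{every } h\in\Sp(2g,\R) \text{ that fixes } \Phi(M) \text{ also fixes } \Phi(aM).
\end{equation}

Let $W\subset V$ be the symplectic plane spanned by $\re[\omega]$ and $\im[\omega]$, and let $W^\perp$ be its symplectic complement. The plane $W$ is the same for $M$ and $aM$, so both $J=J_M$ and $J'=J_{aM}$ preserve $W$ and $W^\perp$. Let $h$ act as the identity on $W$ and as $J$ on $W^\perp$. It is symplectic and fixes $\Phi(M)$, so by \eqref{eq:stabilizer} it commutes with $J'$. Thus, on $W^\perp$,
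\[
(J-J')(J+J')=J^2-(J')^2=0.
\]
The map $J+J'$ is invertible on $W^\perp$, because $\pair{x}{(J+J')x}>0$ for $x\ne0$. So $J=J'$ on $W^\perp$. Since $a$ was arbitrary, the Hodge norm on $W^\perp$ is constant along the $\SL(2,\R)$-orbit of every $M\in\tM_1$.

Now take $M$ as in Lemma \ref{star}. Since $\dim W=2<2g$, some cylinder $C$ on $M$ has its core curve dual to a class $u\notin W$. Rotate $M$ so that $C$ is horizontal, and let $a_t=\operatorname{diag}(e^{-t},e^t)$. Represent $u$ by a closed form $\psi(y)\,dy$ supported in $C$, where $y$ is the height coordinate. Applying $a_t$ multiplies the $L^2$ norm of this form by $e^{-t}$, so $\|u\|_{a_tM}\to0$ as $t\to\infty$. On the other hand, $W$ and $W^\perp$ are Hodge orthogonal. If $u'\neq0$ is the component of $u$ in $W^\perp$, then
\[
\|u\|_{a_tM}\ge\|u'\|_{a_tM}=\|u'\|_M>0.
\]
This contradiction proves the claim.
\end{proof}

By Claim \ref{integral}, $A$ is a change of marking, so $\Phi(M_2)=\Phi(AM_1)$ for all $(M_1,M_2)\in\tD$. By Theorem \ref{torelli}(1), $M_2=M_1$ or $M_2=-M_1$ once the markings are forgotten. Part (1) of Proposition \ref{matrix} now gives $\Delta\subset\cD\cup\overline{\cD}$, where $\cD$ and $\overline{\cD}$ are the diagonal and antidiagonal of $\cM_1$. These are closed and irreducible of dimension $\dim\cM_1$, while $\Delta$ is closed and irreducible of dimension at least $\dim\cM_1$. Hence $\Delta=\cD$ or $\Delta=\overline{\cD}$, and projecting to the second factor gives $\cM_2=\cM_1$.
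\end{proof}

\end{document}
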